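# Self-sustained steady flows of shear-thinning fluids with variable viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a steady weak solution of the equations of a shear-thinning fluid can persist without any force. For every shear exponent $p\in[\frac65,\frac95)$ we construct a scalar viscosity coefficient, measurable and bounded between two positive constants, for which the unforced no-slip problem in a three-dimensional ball has a non-zero weak solution in $W^{1,p}_0$. The exponent $\frac95$ is sharp. The flow is powered by a thin jet that carries energy away from a single point.

*Keywords:* generalized Newtonian fluids, non-uniqueness, energy inequality, vortex rings, laminates.

## 1. Introduction

In this paper we ask whether weak solutions of

$$
-\operatorname{div}S+\operatorname{div}(v\otimes v)+\nabla\pi=f,\quad \operatorname{div}v=0\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega \tag{1.1}
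$$

must vanish when $f=0$. The domain $\Omega$ is the unit ball of $\mathbb R^3$, $v$ is the velocity and $\pi$ is the pressure. The extra stress depends on the symmetric gradient $Dv$ through

$$
S=\mu(x)(1+|Dv|)^{p-2}Dv,\qquad 0<\mu_0\le\mu\le\mu_1 . \tag{1.2}
$$

With $\mu=\alpha_{31}+\alpha_{33}|E|^2$, this is the first term of the electrorheological law studied by Kaltenbach and Růžička [KR].

For $p\ge\frac95$, existence follows from monotone operator theory [Li]. Every weak solution can then be tested with itself, so $f=0$ implies $v=0$. The Lipschitz truncation method extends existence to $p>\frac65$ (cf. [FMS], [DMS]), and it reaches the same bound for micropolar electrorheological fluids [KR]. Solutions constructed by approximation inherit the energy inequality. For $p<\frac95$, however, a weak solution is no longer an admissible test function. It is then not clear whether the equations themselves prevent the creation of energy.

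Known non-uniqueness results do not decide this. For the unsteady problem, convex integration gives solutions in the energy class if $p<\frac65$, and distributional solutions for some larger $p$ [BMS]. Non-zero unforced steady solutions of the Navier–Stokes equations were constructed in [Lu], [CH], [Zh], but not in the class of finite dissipation. To our knowledge, no non-zero unforced steady solution with finite dissipation was known in the range of the existence theory.

Our main result, Theorem 6.3, gives one for every $p\in[\frac65,\frac95)$ and a suitable $\mu$. Thus *the state of rest is the only unforced weak solution for all laws (1.2) if and only if $p\ge\frac95$*. In the whole range gained by Lipschitz truncation, the energy inequality is an additional condition that does not follow from the equations.

The coefficient $\mu$ is constructed together with the solution and is only measurable. We do not claim that it comes from a solution of Maxwell's equations, and we do not treat the micro-rotation. The case of constant $\mu$ remains open.

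The mechanism is as follows. An infinite chain of vortex rings forms a steady Euler flow whose speed grows like $|x|^{-\gamma}$ at the origin, with $\gamma>\frac23$. This flow streams outwards along a plane. On the plane we place a thin jet that is only slightly faster than its surroundings. Viscosity widens the jet but dissipates very little of its energy. The jet therefore carries a fixed amount of power through infinitely many scales, and this power sustains the rest of the flow.

Several ingredients are classical. Thin vortex rings go back to [Fr], and the effect of swirl on their speed to [Sa] (see also [Tu]). The jet has Barenblatt's profile [Ba]. Lemma 4.5 uses Thomas' argument from Floquet theory [Th], [Ku]. Choosing the solution before the coefficients follows De Giorgi [DG], and the realization of strain fields by a scalar viscosity was studied in the plane in [Br]. Section 6 uses lamination in the spirit of [MC], [MS], [AFS].

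*We proceed as follows.* Section 2 fixes the notation and provides a duality principle for dissipative stresses. Section 3 constructs the Euler flow, and Section 4 adds the jet. Section 5 extends the flow to the ball. In Section 6 we make the stress parallel to the strain rate and prove the main result.

## 2. Preliminaries

### 2.1. Notation and function spaces

The space $V_p$ is the closure in $W^{1,p}_0(\Omega)$ of the solenoidal fields in $C_0^\infty(\Omega)$. Since $\Omega$ is a ball, it contains all solenoidal fields of $W^{1,p}_0(\Omega)$. We write $a\odot b=\frac12(a\otimes b+b\otimes a)$. The space of trace-free symmetric matrices is $\mathbb S_0$, and $A^{\rm dev}$ is the trace-free part of $A$. A *stress field* is a field of symmetric matrices.

We use cylindrical coordinates $(\rho,\vartheta,z)$. Superscripts denote components, and the subscripts $\rho,z$ denote derivatives. *The axis* is $\{\rho=0\}$, *the plane* is $\{z=0\}$, and $\mathcal Q$ is the quadrant $\{\rho>0,z>0\}$. An object is *invariant* if it is preserved by rotations about the axis and by reflection in the plane.

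Our invariant velocities have the form

$$
v=\rho^{-1}(\psi_ze_\rho-\psi_\rho e_z+\Gamma e_\vartheta),\qquad \psi=\rho^2\Psi,
$$

with $\psi$ odd and $\Gamma$ even in $z$. Regarding $\Psi$ as a function on $\mathbb R^4\times\mathbb R$, we have

$$
L\psi:=-\psi_{\rho\rho}+\rho^{-1}\psi_\rho-\psi_{zz}=-\rho^2\Delta_{\mathbb R^5}\Psi,\qquad (Dv)^{\vartheta\vartheta}=v^\rho/\rho=\Psi_z . \tag{2.1}
$$

Where $\Gamma$ is a function of $\psi$,

$$
\operatorname{curl}v\times v=\rho^{-2}\big(L\psi-\Gamma\Gamma'(\psi)\big)\nabla\psi . \tag{2.2}
$$

If $T^{\rho z},T^{zz},T^{\vartheta\vartheta}$ are the only non-zero components of an axisymmetric stress field, then

$$
\operatorname{div}T=\big(\partial_zT^{\rho z}-\rho^{-1}T^{\vartheta\vartheta}\big)e_\rho+\big(\rho^{-1}\partial_\rho(\rho T^{\rho z})+\partial_zT^{zz}\big)e_z . \tag{2.3}
$$

**Definition 2.4.** A *dissipative flow* on an open set consists of a solenoidal field $v\in C^1$ and a continuous stress field $P$ with $\operatorname{div}P=0$, such that $\Sigma:=(P+v\otimes v)^{\rm dev}$ satisfies, for some $c>0$,

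$$
\Sigma:Dv\ge c\,(1+|Dv|)^{p-2}|Dv|^2,\qquad |\Sigma|\le c^{-1}(1+|Dv|)^{p-2}|Dv| . \tag{2.5}
$$

Whether or not (2.5) holds, the outward energy flux $\mathcal F(r):=-\int_{|x|=r}(Pv+\frac12|v|^2v)\cdot n$ satisfies

$$
\int_{r_1<|x|<r_2}\Sigma:Dv\,dx=\mathcal F(r_1)-\mathcal F(r_2). \tag{2.6}
$$

### 2.2. Auxiliary results

**Lemma 2.7.** Let $f$ be bounded, supported in a fixed compact subset of an open spherical shell $O$, and orthogonal to all rigid motions. Then $f=\operatorname{div}T$ for a continuous stress field $T$ with compact support in $O$. It depends linearly on $f$, and $\|T\|_\infty\le C\|f\|_\infty$.

*Proof.* Bogovskii's operator [Ga, Sec. III.3] on a smaller shell gives $M\in W^{1,4}_0$ with $\operatorname{div}M=f$. The skew part of $M$ has mean zero. It therefore equals $\partial_kB_{ijk}$ for some $B_{ijk}=-B_{jik}\in W^{2,4}_0$. Take $T_{ij}=M_{ij}-\partial_k(B_{ijk}-B_{ikj}-B_{jki})$. ∎

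By averaging, $T$ can be given the symmetries of $f$ and $O$.

**Lemma 2.8.** Let $G$ be a bounded open set, $v\in C^1(\overline G)$, and $T_*$ a continuous stress field on $\overline G$, all invariant. Then one of the following holds.

(i) There is an invariant divergence-free stress field $T\in C_0^\infty(G)$ with $(T_*+T):Dv>0$ on $\overline G$.

(ii) There is an invariant measure $\lambda\ge0$, $\lambda\ne0$, on $\overline G$ with $\int T_*:Dv\,d\lambda\le0$, such that $\lambda Dv=D\varphi$ in $G$ for an invariant $\varphi\in L^1_{\rm loc}(G)$.

*Proof.* Suppose that (i) fails. Separate the affine space of functions $(T_*+T):Dv$ from the open cone of positive invariant continuous functions. This gives $\lambda$ with the stated inequality and with $\int T:Dv\,d\lambda=0$. By averaging, the last identity also holds for non-invariant $T$. A symmetric distribution that annihilates all divergence-free stress fields in $C_0^\infty(G)$ is a symmetric gradient [Mo]. A distribution whose symmetric gradient is a measure is locally integrable [TS]. ∎

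The next condition makes alternative (ii) rigid.

**Assumption 2.9.** The open set $G$ and the solenoidal field $v\in C^1(G)$ are invariant, and $v$ is smooth off the plane. Moreover:

(i) $Dv\neq0$ in $G$, and $v^\rho>0$ on the plane.

(ii) $\nabla v^\rho\ne0$ at every zero of $v^\rho$ in $G\cap\mathcal Q$. We call such a zero *good* if $t\cdot Dv\,t\ne0$, where $t$ is the tangent of the nodal curve.

(iii) Any two components of $\{v^\rho\ne0\}\cap G\cap\mathcal Q$ are linked by a finite chain of components in which neighbours share a good boundary point.

**Lemma 2.10.** Let Assumption 2.9 hold, and let $\lambda Dv=D\varphi$ in $G$ for an invariant signed Radon measure $\lambda$ and an invariant $\varphi\in L^1_{\rm loc}(G)$. On $\{v^\rho\neq0\}\cap G\cap\mathcal Q$, the measure $\lambda$ is locally a smooth function of $z$, and

$$
v^\rho\lambda''+(\partial_zv^\rho-\partial_\rho v^z)\lambda'=0 . \tag{2.11}
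$$

If $\lambda$ is constant on a non-empty open set, then it is constant in $G$.

*Proof.* The $\vartheta\vartheta$-component gives $\varphi^\rho=\lambda v^\rho$. In particular, $\lambda$ has no mass on the plane. The $\rho\rho$-component then gives $v^\rho\partial_\rho\lambda=0$. Where $v^\rho\neq0$, the $\rho z$- and $zz$-components read $\nabla(\varphi^z-\lambda v^z)=-\lambda'(v^\rho,v^z)$. Taking the curl yields (2.11).

Now let $\lambda$ be constant on an open set. Subtracting a multiple of $v$ from $\varphi$, we may assume that the constant is zero. By (2.11), $\lambda=0$ on a whole component. After subtracting a rigid motion, also $\varphi=0$ there.

Consider a good boundary point of this component. The nodal curve is not horizontal there, since otherwise $t\cdot Dv\,t=\partial_\rho v^\rho=0$. Hence, on the other side, $\lambda=\lambda(z)$ and $\varphi$ are smooth up to the curve. Let $\varphi^+$ be the trace of $\varphi$ from that side, and let $\lambda^s$ be the part of $\lambda$ carried by the nodal surface. Then

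$$
\lambda^sDv=\varphi^+\odot n\,\mathcal H^2 .
$$

The $tt$-component shows that $\lambda^s=0$, so $\varphi^+=0$. Differentiating along the curve gives $\lambda\,t\cdot Dv\,t=0$. Thus $\lambda$ and $\varphi$ vanish near the point, and hence on the neighbouring component. By (iii), $\varphi=0$ almost everywhere in $G\cap\{z>0\}$. By (i), $\lambda=0$. ∎

## 3. A self-similar Euler flow

Given $q>1$, we call $g$ *self-similar of degree $a$* if $g(qx)=q^ag(x)$.

**Theorem 3.1.** Let $\gamma\in(0,2)\setminus\{1\}$. There are $q>1$ and an invariant solenoidal field $u\in C^\infty(\mathbb R^3\setminus\{0\})$, self-similar of degree $-\gamma$, with stream function $\psi_0=\rho^2\Psi_0$ and the following properties.

(i) There are two closed discs in $\mathcal Q\cap\{z>2\rho\}$ whose dilates by powers of $q$, called *cores*, are disjoint. In $\mathcal Q$ outside the cores, $L\psi_0=\Gamma=0$. In each core,
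$$\Gamma=\Gamma(\psi_0),\qquad L\psi_0=\Gamma\Gamma'(\psi_0)-\rho^2H'(\psi_0),$$
with smooth functions $\Gamma,H$ that vanish near the boundary values of $\psi_0$.

(ii) $u^\rho>0$ on the plane, and $\Psi_0>0>\partial_z\Psi_0$ at some point of the positive axis.

(iii) The zeros of $Du$ lie on the axis and are finitely many up to dilation. At each of them $\partial_z^2u^z\ne0$.

(iv) Remove from $\mathbb R^3\setminus\{0\}$ a self-similar invariant family of sufficiently small closed balls centred at these zeros. Then Assumption 2.9 holds on the remaining set.

By (2.2), $u$ is a steady Euler flow.

*Proof.* Small parameters $h,d,a,d',\varepsilon$ are chosen in this order, and $q=e^h$.

**1. Vortex filaments.** For $a\geq0$, let $\Theta_a(X)$ be the mean of $|X-Y|^{-3}$ over the sphere of radius $a$ in $\mathbb R^4\times\{0\}$. For $s,t\in(0,1)$ put $z_{1k}=q^k$, $z_{2k}=q^{k+s}$, $m_1=1$, $m_2=-t$, and

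$$
\Psi^a(X)=\sum_{i=1,2}\sum_{k\in\mathbb Z}m_iz_{ik}^{-\gamma}\big(\Theta_a(X/z_{ik}-e_z)-\Theta_a(X/z_{ik}+e_z)\big).
$$

The series converges. It describes circular filaments at $c_i=z_{i0}(a,1)$, together with their dilates and mirror images. Let $F_i$ be the $z$-derivative at $c_i$ of the series without the term that is singular there.

First let $a=0$. Up to positive factors,

$$
F_1=Z(0)-tZ(s),\qquad F_2=Z(-s)-tZ(0),\qquad Z(s)=\sum_k\mathsf k(h(k+s)),
$$

where

$$
\mathsf k(y)=e^{(1-\gamma)y}\Big(\frac{\operatorname{sgn}y}{(2\sinh\frac y2)^4}+\frac1{(2\cosh\frac y2)^4}\Big)=\frac{\operatorname{sgn}y}{y^4}+\frac{1-\gamma}{|y|^3}+O(y^{-2}).
$$

In $\mathsf k(0)$ only the $\cosh$-term is kept. The odd periodic function $g(s)=\sum_k\operatorname{sgn}(k+s)|k+s|^{-4}$ has $g'<0$ on $(0,1)$ and $g(\frac12)=0$. Put

$$
Z_0=(1-\gamma)\sum_{k\ne0}|k|^{-3}\neq0,\qquad s=\tfrac12+hZ_0\hat s/g'(\tfrac12).
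$$

Since $\sum_k|k+\frac12|^{-3}=7\sum_{k\neq0}|k|^{-3}$, we obtain

$$
h^3Z_0^{-1}(F_1,F_2)\to\big(1-t(7+\hat s),\ 7-\hat s-t\big)\qquad(h\to0).
$$

The limit has a non-degenerate zero at $\hat s=\sqrt{48}$, $t=7-\sqrt{48}\in(0,1)$. Fix a small closed disc $\mathcal D$ of parameters $(\hat s,t)$ around it. For small $h$ and then small $a$, the map $(F_1,F_2)$ has non-zero degree on $\mathcal D$. All statements below are uniform on $\mathcal D$.

We record three sign properties of $\Psi^a_z$.

(a) *It is positive on the plane.* Indeed, $h\Psi_z^0(\rho,0)$ is a Riemann sum for $6(1-t)\int_0^\infty y^{3-\gamma}(\rho^2+y^2)^{-5/2}dy$.

(b) *On the positive axis it has one simple zero near each $z_{ik}$, and no others.* At $z=q^y$ with $0<y<1$,

$$
\tfrac13h^4z^{1+\gamma}\Psi^0_z=-g(y)-tg(s-y)+O\big(h\operatorname{dist}(y,\{0,s,1\})^{-3}\big).
$$

This is negative on $(0,s)$ and positive on $(s,1)$. For small $a$, these signs persist at distance at least $d$ from $1,q^s,q$. For $|z-1|\le d$, the function $\Psi^a$ equals $(a^2+(z-1)^2)^{-3/2}$ plus a function with bounded derivatives. This gives exactly one simple zero there. The same argument applies near $z_{20}$. Thus the axis splits into intervals $q^kI^+$ and $q^kI^-$ on which the sign is constant. Also $\Psi^a>0>\Psi^a_z$ at $z=1+d$.

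(c) *It does not vanish on the paths that go from $c_i$ vertically to the heights $z_{i0}\pm d$ and then horizontally to the axis.* On these paths the singular term has $z$-derivative of modulus at least $cd^{-4}$, while the rest is bounded.

**2. Smooth cores.** Choose a smooth, radial, non-increasing function $\omega_0\geq0$ on $\mathbb R^2$ that vanishes for $|y|\ge1$ and attains its maximum exactly on $|y|\le\frac14$. Put

$$
\mathcal N\omega(y)=\frac1{2\pi}\int\ln\frac{|y'|}{|y-y'|}\,\omega(y')\,dy',\qquad w_0=\mathcal N\omega_0,\qquad\kappa=\int\omega_0 .
$$

The radial function $w_0$ is strictly decreasing, so $\omega_0=f(w_0)$ with $f$ smooth. Fix a smooth $b$ with $b(w)=0$ for $w\le w_0(1)$ and $b(w)=1$ for $w\ge w_0(\frac12)$.

Near $c_i=(\rho_i,z_{i0})$ write $x=c_i+\varepsilon y$ with $|y|\le2$. For $w_i\in C^1(\{|y|\le2\})$ close to $w_0$ and $\nu_i,\nu_i'\in\mathbb R$, set

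$$
\omega_i=\frac{\rho^2}{\rho_i^2}f(w_i)+\Big(\nu_i\frac{\rho^2-\rho_i^2}{2\varepsilon\rho_i}+\nu_i'y_2\Big)(bb')(w_i). \tag{3.2}
$$

Let $\psi_0$ be the potential, with respect to $L$, of the sources $A_i\varepsilon^{-2}\omega_i$, extended self-similarly and oddly as in Step 1. The constants $A_i\ne0$ are chosen so that the sources $A_i\kappa\delta_{c_i}$ would produce $\rho^2\Psi^a$. We solve

$$
w_i(y)=A_i^{-1}\big(\psi_0(c_i+\varepsilon y)-\psi_0(c_i)\big),\qquad\nabla w_i(0)=0 . \tag{3.3}
$$

Since $L(\sqrt\rho\,w)=\sqrt\rho\,(-w_{\rho\rho}-w_{zz}+\frac34\rho^{-2}w)$, the Green function of $L$ is

$$
\frac1{2\pi}\sqrt{\rho/\rho'}\,\big(1+O(|x-x'|^2)\big)\ln\frac1{|x-x'|}+\text{smooth}, \tag{3.4}
$$

with a smooth factor in front of the logarithm. So the first equation of (3.3) reads

$$
w_i=\mathcal N\omega_i+\frac{\varepsilon|\ln\varepsilon|}{4\pi\rho_i}\,y_1\int\omega_i+\mathcal E_i(\omega_1,\omega_2),
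$$

where the linear operators $\mathcal E_i:C^0\to C^1$ have norm $O(\varepsilon)$.

For $\varepsilon=0$ we have the solution $w_i=w_0$, $\nu_i=\nu_i'=0$. The linearization there is a compact perturbation of the identity. An element of its kernel satisfies

$$
\xi=\mathcal N\big(f'(w_0)\xi+(\nu y_1+\nu'y_2)(bb')(w_0)\big),\qquad\nabla\xi(0)=0 .
$$

Expand $\xi$ in angular modes. The radial mode vanishes because $\xi(0)=0$. Testing with $\partial_jw_0$ gives $\nu=\nu'=0$, since

$$
\int y_j(bb')(w_0)\,\partial_jw_0=-\tfrac12\int b(w_0)^2\neq0 .
$$

The first mode is then a combination of the $\partial_jw_0$, and it vanishes because $\nabla\xi(0)=0$. The operator of the first mode has the positive solution $-w_0'$, so it is non-negative. The operators of the higher modes are strictly larger, so these modes vanish as well.

The implicit function theorem now solves (3.3) for small $\varepsilon$. The solution is continuous on $\mathcal D$ and lies within $O(\varepsilon|\ln\varepsilon|)$ of $(w_0,0,0)$. Testing the linearized equation with $\partial_1w_0$, and using $\int y_1f'(w_0)\partial_1w_0=-\kappa$, we find

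$$
\nu_i=-\frac{\kappa^2\,\varepsilon|\ln\varepsilon|}{2\pi\rho_i\int b(w_0)^2}+O(\varepsilon)<0 .
$$

Next consider $J_i=\int\rho^{-1}L\psi_0\,\partial_z\psi_0\,d\rho\,dz$, taken over the core $|y|\le2$. The potential of the core itself contributes nothing, since the gradient of the Newton kernel of $\mathbb R^5$ is odd. Hence $J_i\to A_i\kappa\rho_iF_i$ uniformly as $\varepsilon\to0$. By degree theory, $J_1=J_2=0$ at some point of $\mathcal D$.

On the other hand, all terms of (3.2) except the one with $\nu_i'$ contribute exact $z$-derivatives to $J_i$. So $J_i$ is a non-zero multiple of $\nu_i'\int\rho^{-1}b(w_i)^2dy$. At the chosen point, therefore, $\nu_1'=\nu_2'=0$. Now (i) holds with

$$
\Gamma=A_i\big(-\nu_i\rho_i/(2\varepsilon^3)\big)^{1/2}b(w_i).
$$

Away from the filaments, $\Psi_0-\Psi^a\to0$ with all derivatives. Thus (a), (b) and (ii) hold for $\Psi_0$.

**3. The zeros of the strain rate.** On the disc $C_i=\{|x-c_i|\le d'\}$, formula (3.4) gives

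$$
|\nabla_y^j(\psi_0/A_i-w_0)|\le C(d'+\varepsilon)^{1/2}(1+|y|)^{-j},\qquad j=1,2 .
$$

We have $\partial_2w_0=-y_2k_0(|y|)$, with $k_0$ comparable to $(1+|y|)^{-2}$. Hence $\partial_z\Psi_0$ vanishes in $C_i$ exactly on a graph over the $\rho$-direction, and it does so transversally. By (c), each of the two remaining parts of $C_i$ is joined to the axis within $\{\partial_z\Psi_0\ne0\}$.

For $|y|\ge\frac38$, the trace-free Hessian of $w_0$ has modulus at least $c|y|^{-2}$, so $Du\ne0$ there. For $|y|\le\frac38$, the swirl $\Gamma$ is a non-zero constant, so $(Du)^{\rho\vartheta}=-\Gamma/\rho^2\neq0$. Thus $Du\ne0$ on $C_i$.

Consider the components of $\{\partial_z\Psi_0\ne0\}$ in $\overline{\mathcal Q}\setminus\{0\}$. Outside the cores and their mirror images, $\partial_z\Psi_0$ is harmonic in $\mathbb R^5$. It is even in $z$ and bounded by $C|X|^{-1-\gamma}$. On a component that meets no core, the maximum principle would give $|\partial_z\Psi_0|\le\eta(1+|X|^{-3})$ for every $\eta>0$, which is impossible. So every component meets a core, and therefore contains one of the intervals $q^kI^\pm$.

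The component that contains the plane is positive and dilation invariant. It thus contains all intervals $q^kI^+$, and it is the only positive component.

Suppose that $\partial_z\Psi_0$ and its gradient vanish at a point of $\mathcal Q$ outside the dilates of the $C_i$. The leading Taylor term at this point is a planar harmonic polynomial of degree at least two. So at least four sectors of alternating sign meet there. Join two negative sectors to the axis within the negative set. The two paths, together with a piece of the axis if necessary, separate a positive sector from the plane. This is a contradiction.

Hence $\nabla u^\rho\neq0$ on the nodal set. Since $Du=\nabla u$ outside the cores, (2.1) and (b) now give (iii).

Finally, take a negative component. Start from its axis interval at a height that misses all discs and balls, and move horizontally. Since $u^\rho>0$ for large $\rho$, we reach a first zero of $u^\rho$. Near it, the nodal curve cannot be a horizontal segment. Along this curve $\nabla u^z=(\partial_zu^\rho,-\partial_\rho u^\rho)$, so

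$$
|t\cdot Du\,t|=|t^z|\,|\nabla u^\rho| .
$$

Thus every negative component shares a good point with the positive one. Removing small balls around the simple zeros on the axis disconnects no component. This proves (iv). ∎

## 4. A jet that carries energy away from the origin

From now on $\frac65\le p<\frac95$. We fix $\gamma\in(\frac23,\frac3p-1)\setminus\{1\}$ so close to $\frac3p-1$ that

$$
\alpha:=3-(1+\gamma)p>0,\qquad\frac{3\gamma-2}2>\frac{4\alpha}{p-1}. \tag{4.1}
$$

Note that $\gamma<\frac32$. Let $u$ be the flow of Theorem 3.1.

### 4.1. A dissipative stress for the Euler flow

Near a zero $x_*$ of $Du$, the flow is the gradient of an axisymmetric harmonic function. Hence

$$
Du(x)=c_*D_*(x-x_*)+O(|x-x_*|^2),\qquad c_*\ne0,\qquad D_*=\nabla^2\big(\tfrac13z^3-\tfrac12z\rho^2\big).
$$

For $\ell\ge0$ put $R=(|x|^2+\ell^2)^{1/2}$ and define

$$
T_\ell^{\rho z}=-\rho R^{p-2},\qquad T_\ell^{\vartheta\vartheta}=(2-p)\rho^2zR^{p-4},\qquad T_\ell^{zz}=\int_0^z\Big(2-(2-p)\frac{\rho^2}{R^2}\Big)R^{p-2}\,dz' .
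$$

By (2.3), $\operatorname{div}T_\ell=0$. Moreover $T_\ell:D_*=2zT_\ell^{zz}-zT_\ell^{\vartheta\vartheta}+2\rho^2R^{p-2}$, so

$$
T_\ell:D_*\ge|x|^2R^{p-2},\qquad|T_\ell|\le C|x|R^{p-2}. \tag{4.2}
$$

Cut $T_\ell$ off and apply Lemma 2.7. This gives divergence-free fields $\hat T_\ell$, supported in a small ball, that equal $T_\ell$ in a fixed neighbourhood of $0$. They converge uniformly to $\hat T_0$ as $\ell\to0$.

Place $\operatorname{sgn}(c_*)\hat T_0(\cdot-x_*)$ at one representative of each class of zeros. Let $T_*$ be the invariant extension that is self-similar of degree $-(1+\gamma)(p-1)$. Let $G$ be the set of Theorem 3.1(iv). We take the balls so small that $T_*:Du\ge c|x-x_*|^p$ on the doubled ball around each representative.

**Lemma 4.3.** There is a smooth invariant divergence-free stress field $T'$, self-similar of the same degree and vanishing near the removed balls, such that

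$$
(T_*+T'):Du>0\quad\text{on }\overline G\setminus\{0\}. \tag{4.4}
$$

*Proof.* Suppose not. Repeat the proof of Lemma 2.8 for the functions $|x|^{(1+\gamma)p}(T_*+T'):Du$ on the compact quotient of $\overline G\setminus\{0\}$ by the dilation. Lift the resulting measure and multiply it by $|x|^{(1+\gamma)p}$. We obtain a measure $\lambda$ that is self-similar of degree $-\alpha$ as a distribution. Every divergence-free stress field in $C_0^\infty(G)$ can be summed over all scales, so $\lambda Du=D\varphi$ in $G$.

In the sector $0<z<\rho/C$ the flow is irrotational and $u^\rho>0$. By (2.11), $\lambda$ is an affine function of $z$ there. Since $-\alpha\notin\{0,1\}$, it vanishes there. By Lemma 2.10 it vanishes in $G$. The measure is therefore carried by the boundaries of the balls, where $T_*:Du>0$. This contradicts the inequality in Lemma 2.8(ii). ∎

### 4.2. The response of the rings

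Write $U(\rho)=u^\rho(\rho,0)>0$. Let $V=(\Gamma\Gamma'-\rho^2H')'(\psi_0)$ in the cores, and $V=0$ elsewhere. The jet will draw fluid towards the plane, and the rings must adjust to this.

**Lemma 4.5.** There is a function $\psi_1=\rho^2\Psi_1$, with $\Psi_1$ smooth on $\{z\ge0\}\setminus\{0\}$, such that

$$
L\psi_1=V\psi_1,\qquad\psi_1(\rho,0)=U(\rho)^{-2}.
$$

It is a polynomial in $\ln|x|$ whose coefficients are self-similar of degree $2\gamma$.

*Proof.* We have to solve $-\Delta\Psi_1=V\Psi_1$ in the upper half of $\mathbb R^5$, where $V$ is smooth and self-similar of degree $-2$. Subtract a self-similar extension of the boundary values. Write the remainder as $|X|^{-3/2}Y$, and put $y=\ln|X|$. The problem becomes

$$
(-\partial_y^2+\mathcal A-|X|^2V)Y=e^{s_0y}g,\qquad s_0=2\gamma-\tfrac12,
$$

with $g$ smooth and periodic in $y$. Here $\mathcal A=\frac94-\Delta_{S^4}$ acts on the hemisphere with Dirichlet conditions. Its eigenvalues are $(l+\frac32)^2$, $l\geq1$.

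On periodic axisymmetric functions, the operators $\mathcal P(s)=-(\partial_y+s)^2+\mathcal A-|X|^2V$ form a holomorphic Fredholm family. For $s\in\mathbb N$ and $\xi\in\mathbb R$ we have

$$
\big|(l+\tfrac32)^2-(s+i\xi)^2\big|\ge s/2 .
$$

So $\mathcal P(s)$ is invertible for large integers $s$, and $\mathcal P^{-1}$ is meromorphic. Let $Y$ be the real part of the residue of $e^{sy}\mathcal P(s)^{-1}g/(s-s_0)$ at $s_0$. It is smooth by elliptic regularity. ∎

### 4.3. The jet

**Theorem 4.6.** For some $r_0>0$ there is an invariant dissipative flow $(v,P)$ on $\{0<|x|<r_0\}$ such that

$$
v\in W^{1,p},\qquad|v|^2+|P|\le C|x|^{-2\gamma},\qquad\lim_{r\to0}\mathcal F(r)=4\pi .
$$

The field $v$ is smooth off the plane, and $v^\rho>0$ on the plane. The zeros of $Dv$ are isolated points of the axis. Moreover, $\Psi>0>\Psi_z$ at points of the positive axis arbitrarily close to $0$.

*Proof.* **1. The velocity.** For $\xi\ge0$ let

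$$
B(\xi)=c_p\big(1+\xi^{p/(p-1)}\big)^{-\frac{p-1}{2-p}},\qquad Q(\xi)=\int_\xi^\infty B,
$$

with $c_p$ chosen so that $Q(0)=1$. Then $B'(0)=0$, and

$$
(-B')^{p-1}=\text{const}\cdot\xi B,\qquad Q+\xi B+\xi^2|B'|\le C\xi^{-\frac{2(p-1)}{2-p}} . \tag{4.7}
$$

Define $\beta$ by $(1-2\beta)(p-1)=\gamma-2$, and put $\sigma=\rho U(\rho)z$ and $\xi=\sigma\rho^{-\beta}$. Let $\zeta$ be a smooth non-increasing function with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. For $z\ge0$ and small $|x|$ set

$$
\chi=-\big(U^{-2}+\tfrac12z^2\partial_z^2\psi_1(\rho,0)\big)\,Q(\xi)\,\zeta\big(\xi\rho^{\frac{\alpha}{2(p-1)}}\big),\qquad\psi=\psi_0+\psi_1+\chi .
$$

On the plane $\psi=\psi_{zz}=0$, so the odd extension of $\psi$ is $C^2$. In the cores we take the swirl $\Gamma(\psi)$, with the functions of Theorem 3.1. This defines $v$.

For the estimates we rescale the region $|x|\sim r$ to unit size. We multiply velocities by $r^\gamma$ and stresses by $r^{2\gamma}$, and keep the notation. Put

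$$
\theta=r^{\frac{3\gamma-2}2},\qquad K=r^{-\frac\alpha{p-1}} .
$$

By (4.1), $\theta K^4\to0$ as $r\to0$. In these variables $\xi$ is comparable to $zK^{1/2}/\theta$. Thus $\chi$ is supported in a layer $z\le C\theta$, and

$$
\chi=O(\theta^2),\qquad\chi_z=O(\theta K^{1/2}),\qquad\chi_{zz}=O(K),\qquad\Psi_1=O(\theta^2K).
$$

Here and in Step 2, all bounds remain valid after any fixed number of $\rho$-derivatives. The bound for $\Psi_1$ holds for all derivatives.

**2. The momentum balance.** We construct a continuous stress field $T_J$ and a continuous function $\Phi$ with

$$
\operatorname{curl}v\times v+\nabla\Phi=\operatorname{div}T_J . \tag{4.8}
$$

The vorticity is supported in the cores and in the layer. We treat them separately and add the results.

In a core put $\Phi=H(\psi)$. By (2.2) and Lemma 4.5, the left side of (4.8) is a smooth meridional field $f=O(\theta^4K^2)$ supported in the core. It is the divergence of the stress with

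$$
T^{\vartheta\vartheta}=-\rho f^\rho,\qquad T^{zz}=-\int_z^\infty f^z\,dz',
$$

extended evenly. This stress lives in a vertical strip below the core. The strips have bounded overlap. Since the balls in Section 4.1 can be taken as small as we like, we may assume that the strips avoid them.

In the layer, $\operatorname{curl}v\times v=\Lambda\nabla\psi$ with $\Lambda=\rho^{-2}L\chi$. Put $\Phi=\int_z^\infty\Lambda\psi_z\,dz'$. The left side of (4.8) then equals $Ye_\rho$, where $Y=\Lambda\psi_\rho+\Phi_\rho$. Since $\psi_0=\sigma+O(z^3)$, we have in the layer

$$
\Lambda=-\rho^{-2}\chi_{zz}+O(\theta^2),\qquad\psi_z=\rho U+O(\theta K),\qquad\psi_\rho=\sigma_\rho+O(\theta^2K).
$$

Use $(\rho,\sigma)$ as coordinates and set $\phi=U^2\partial_\sigma\chi=U\chi_z/\rho$. Then $\Phi=\phi+O(\theta^2K^2)$. Since $\partial_\sigma\phi=\rho^{-2}\chi_{zz}$, the terms containing $\sigma_\rho$ cancel in $Y$. Hence $Y=\partial_\rho|_\sigma\phi+O(\theta^2K^2)$, and

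$$
\tau:=-\int_z^\infty Y\,dz'=\frac1{\rho U}\,\partial_\rho|_\sigma(U^2\chi)+O(\theta^3K^2). \tag{4.9}
$$

Now $U^2\chi=-\theta^2Q\zeta+O(\theta^4K)$, and this function is constant on the plane. So $\tau(\rho,0)=O(\theta^3K^2)$. Define

$$
T^{\rho z}=\tau-\tau(\rho,0)\zeta(z/\rho),\qquad T^{\vartheta\vartheta}=-\tau(\rho,0)\zeta'(z/\rho),\qquad T^{zz}=\int_z^\infty\rho^{-1}\partial_\rho(\rho T^{\rho z})\,dz' .
$$

By (2.3), this stress has divergence $Ye_\rho$. It is supported in $z\le\rho$. Its invariant extension is continuous, because $T^{\rho z}$ vanishes on the plane. This proves (4.8). Apart from the term $\tau$, the field $T_J$ is $O(\theta^3K^2)$.

**3. Dissipativity.** We now measure stresses in the viscous unit $r^{-(1+\gamma)(p-1)}$. This multiplies the stresses of Step 2 by $\theta^{-2}K^{p-1}$. Condition (2.5) keeps its form, with $1+|Dv|$ replaced by $\ell+|Dv|$, where $\ell=r^{1+\gamma}$. It suffices to consider $r=q^{-k}$.

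Away from the plane, the rescaled $v$ converges to $u$ with all derivatives, and it is irrotational near the axis. So each $x_*$ moves to a nearby zero $x_k$ on the axis, at which $Dv$ has an expansion of the same form. In $T_*$ replace the piece $\hat T_0(\cdot-x_*)$ by $\hat T_\ell(\cdot-x_k)$ at every small scale, and then add $T'$. Call the result $T_B$. It is divergence-free, and its rescalings converge uniformly to $T_*+T'$.

For a constant $M>0$ put

$$
P=MT_B+T_J-v\otimes v+(\tfrac12|v|^2-\Phi)I .
$$

By (4.8), $\operatorname{div}P=0$. Also $\Sigma=(MT_B+T_J)^{\rm dev}$. For small $r$, condition (2.5) follows from (4.2) in the balls. Outside the balls and the layer it follows from (4.4), since $T_J=O(\theta K^3)$ there.

In the layer put

$$
g_0=K\rho^{1-2\beta}B'(\xi),\qquad\tau_0=-K^{p-1}\frac{\beta\,\xi B(\xi)}{\rho^2U}.
$$

By (4.7), these have the same sign, and $|\tau_0|$ is comparable to $|g_0|^{p-1}$. The cut-off $\zeta$ acts only where $\xi\ge cK^{1/2}$. Hence (4.7) and (4.9) give

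$$
Dv=Du+(g_0+O(1))\,e_\rho\odot e_z+O(\theta K),\qquad T_J=2(\tau_0+O(1))\,e_\rho\odot e_z+O(\theta K^3).
$$

The $\rho z$-components of $Du$ and $T_B$ are smooth and odd in $z$, so they are $O(\theta)$ in the layer. Consequently $|Dv|$ is comparable to $1+|g_0|$, and

$$
\Sigma:Dv\ge cM+c|g_0|^p-C(1+|g_0|)-C_M\theta K^4,\qquad|\Sigma|\le C_M(1+|g_0|)^{p-1},
$$

with $c,C$ independent of $M$. Choosing $M$ large and then $r_0$ small proves (2.5).

**4. Integrability and flux.** In the original variables,

$$
\int_{|x|\sim r}|\nabla v|^p\,dx\le Cr^\alpha(1+\theta K^p)\le Cr^\alpha .
$$

Together with the pointwise bounds, which follow from Steps 1–3, this gives $v\in W^{1,p}$.

By the definition of $P$,

$$
\mathcal F(r)=\int_{|x|=r}\big(\Phi v-(MT_B+T_J)v\big)\cdot n .
$$

This is $\theta^{-2}$ times the same integral in the variables of Step 2. The stress terms therefore contribute $O(K^{1-p}+\theta K^2)$, which tends to $0$. The remaining term is $4\pi\theta^{-2}\int\Phi\,d\psi$, taken along a meridian from the plane to the axis. A core contributes nothing, since there $\Phi=H(\psi)$ and $H$ vanishes on the range of the boundary values. In the layer,

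$$
\int\Phi\,d\psi=\int_0^\infty\phi\,d\sigma+o(\theta^2)=\theta^2+o(\theta^2).
$$

Hence $\mathcal F(r)\to4\pi$. The sign conditions follow from Theorem 3.1(ii). ∎

## 5. Extension to the ball

The energy delivered by the jet allows us to bring the flow to rest at the wall.

**Theorem 5.1.** There is a dissipative flow on $\Omega\setminus\{0\}$ with $v\in V_p$ and $Dv\ne0$ almost everywhere, such that

$$
\int_\Omega(\Sigma-v\otimes v):\nabla\varphi\,dx=0\qquad\text{for all solenoidal }\varphi\in C_0^\infty(\Omega). \tag{5.2}
$$

*Proof.* **1. The inner and outer flows.** Take the flow of Theorem 4.6. Choose $r_1<\min\{r_0,\frac12\}$ with $\mathcal F(r_1)>0$ and $\Psi>0>\Psi_z$ at $r_1e_z$. Then $Dv\ne0$ on the sphere $|x|=r_1$.

Near the wall we use

$$
\Psi_S=z\,k(|x|),\qquad k(r)=2r^{-3}-5+3r^2 .
$$

Since $\Delta_{\mathbb R^5}^2\Psi_S=0$, the associated swirl-free field $v_S$ satisfies $\operatorname{div}Dv_S=\nabla\pi_S$ for some $\pi_S$. We have $k(1)=k'(1)=0$ and $k''(1)>0$. With $n=x/|x|$, a direct computation gives

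$$
n\cdot Dv_S\,n+3(Dv_S)^{\vartheta\vartheta}=|x|k'+O(k).
$$

So $|v_S|\le C(1-|x|)\le C|Dv_S|$ on a collar containing $\{r_2\le|x|<1\}$. On a thin enough collar, $\partial_z\Psi_S$ is negative on the axis and positive on the plane.

On the collar put $v=\eta v_S$ and $P=\eta(Dv_S-\pi_SI)$. For small $\eta>0$ this is a dissipative flow. We also take $\eta$ so small that

$$
\mathcal F(r_2)<\mathcal F(r_1),\qquad\Psi(r_2e_z)<\Psi(r_1e_z).
$$

**2. Interpolation.** Let $G=\{r_1<|x|<r_2\}$. Extend $\Psi$ and $\Gamma$ invariantly across $G$, with $v$ of class $C^1$ and smooth off the plane. By the last inequality, we can keep $\Psi_z<0$ on the axis and $\Psi_z>0$ on the plane.

For both fields $P$, the net force through a sphere vanishes by invariance, and so do the horizontal components of the torque. The axial torque vanishes for the outer field because there is no swirl. For the inner field it is independent of $r$ and of order $r^{3-2\gamma}$, so it vanishes too. Cutting off and applying Lemma 2.7, we extend $P$ across $G$ as a continuous, invariant, divergence-free stress field. By (2.6),

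$$
\int_G\Sigma:Dv\,dx>0,\qquad\Sigma:Dv>0\ \text{ near }\partial G . \tag{5.3}
$$

**3. A generic perturbation.** We perturb $\Psi$ slightly in $C^\infty$, in a small neighbourhood of $\overline G$ and away from the axis and the plane. We leave $P$ unchanged. This preserves (5.3), and it preserves (2.5) outside $G$.

The quantities $v^\rho$, $X_1=\partial_\rho v^\rho$, $X_2=\partial_zv^\rho$ and $X_3=\partial_\rho v^z$ are independent coordinates of the $2$-jet of $\Psi$. Within $\{v^\rho=0\}$:

- $\nabla v^\rho=0$ means $X_1=X_2=0$;
- $Dv=0$ implies $X_1=X_2+X_3=0$;
- a zero fails to be good only if $X_1(X_1^2+X_2X_3)=0$.

These three sets of jets have codimensions $3$, $3$ and $2$. By Thom's transversality theorem [GG, Ch. II], a generic perturbation avoids the first two and meets the third only at isolated points. Since $G\cap\mathcal Q$ is connected, Assumption 2.9 follows. We can also arrange that $(\partial_zv^\rho-\partial_\rho v^z)/v^\rho$ has non-zero $\rho$-derivative at some point of $G\cap\mathcal Q$.

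**4. The stress.** Apply Lemma 2.8 with $T_*=\Sigma$, and suppose that (ii) holds. By (2.11) and the last property of Step 3, $\lambda$ is constant near some point. By Lemma 2.10 it is constant in $G$. Then (5.3) gives $\int\Sigma:Dv\,d\lambda>0$, a contradiction. So (i) holds, and we add the resulting $T$ to $P$. By compactness, (2.5) now holds on $\overline G$ as well.

Finally, $v\in V_p$, and $|P|\le C|x|^{-2\gamma}$ is integrable. Cut off a test function $\varphi$ in $\{|x|<r\}$. The error caused by $\varphi-\varphi(0)$ is $O(r^{3-2\gamma})$. The error caused by $\varphi(0)$ vanishes by invariance. So $\operatorname{div}P=0$ in all of $\Omega$, which gives (5.2). ∎

## 6. Scalar viscosities

It remains to make $\Sigma$ parallel to $Dv$.

### 6.1. Laminates

For a unit vector $n$, let $\Pi_n$ be the orthogonal projection of $\mathbb S_0$ onto $\{a\odot n:a\perp n\}$, that is,

$$
\Pi_nA=2\big(An-(n\cdot An)n\big)\odot n .
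$$

Put $\Pi_n^\perp=\mathrm{id}-\Pi_n$. A *wave segment* is a segment in $\mathbb S_0\times\mathbb S_0$ with a direction of the form $(\Pi_nA,\Pi_n^\perp A')$. A pair $(D,\Sigma)$ *splits into* a set $\mathcal M$ if finitely many replacements of a point by the two ends of a wave segment through it leave only points of $\mathcal M$.

For small $\varepsilon>0$, let $\mathcal M_\varepsilon$ be the open set of pairs of non-zero matrices that enclose an angle less than $\varepsilon$. The function $\Sigma:D$ is affine on wave segments. It is therefore positive on all segments of a splitting into $\mathcal M_\varepsilon$. All these notions are unchanged if $D$ and $\Sigma$ are multiplied by separate positive constants.

**Lemma 6.1.** There are $\varepsilon_0,C>0$ with the following properties.

(i) If $\varepsilon\le\varepsilon_0$, every pair in $\mathcal M_\varepsilon$ with $|D|=|\Sigma|=1$ splits into $\mathcal M_{\varepsilon/2}$, and all segments stay within distance $C\sqrt\varepsilon$ of it.

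(ii) Every pair with $\Sigma:D>0$ splits into $\mathcal M_{\varepsilon_0}$.

*Proof.* (i) For $D\neq0$, the matrices $\Pi_nD$ span $\mathbb S_0$. Indeed, if $A$ is orthogonal to all of them, then

$$
|n|^2\,An\cdot Dn=(n\cdot An)(n\cdot Dn)\qquad\text{for all }n\in\mathbb R^3 .
$$

The irreducible polynomial $|n|^2$ must divide one of the two trace-free quadratic forms, so $A=0$.

The mean of $\Pi_nD$ over the sphere is $\frac25D$. Hence $D$ is an interior point of the convex cone generated by the $\Pi_nD$. Put $E=\Sigma-D$. By compactness of $\{|D|=1\}$ we can write

$$
C_0|E|D-E=\sum_{j\le J}\theta_j^2\,\Pi_{n_j}D,\qquad|\theta_j|\le C|E|^{1/2},
$$

with uniform constants $C_0,C,J$.

A pair with $\Sigma'=kD'+E'$ is the midpoint of the wave segment with ends

$$
D^\pm=D'\mp\theta\,\Pi_nD',\qquad\Sigma^\pm=\Sigma'\pm k\theta\,\Pi_n^\perp D' .
$$

These satisfy $\Sigma^\pm=k(1\pm\theta)D^\pm+E'+k\theta^2\Pi_nD'$. Apply this step with each $(\theta_j,n_j)$ in turn. Every resulting pair has $\Sigma'=k'D'+O(|E|^{3/2})$ with $k'$ close to $1$. This proves (i).

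(ii) Let $\mathcal G$ be the set of pairs that split into $\mathcal M_{\varepsilon_0}$. It is open, because splittings can be translated. For $c>0$ we have the two rules

$$
(D-c\,\Pi_n\Sigma,\Sigma)\in\mathcal G\ \Rightarrow\ (D,\Sigma)\in\mathcal G,\qquad(D,\Sigma-c\,\Pi_n^\perp D)\in\mathcal G\ \Rightarrow\ (D,\Sigma)\in\mathcal G . \tag{6.2}
$$

To prove them, we may assume that the projection involved is non-zero. For the first rule, split $(D,\Sigma)$ into

$$
(D+M\Pi_n\Sigma,\ \Pi_n\Sigma)\quad\text{and}\quad\big(D-c\,\Pi_n\Sigma,\ \Sigma+\tfrac cM\Pi_n^\perp\Sigma\big).
$$

For large $M$, the first pair lies in $\mathcal M_{\varepsilon_0}$ and the second in $\mathcal G$. For the second rule, use $(\Pi_n^\perp D,\ \Sigma+M\Pi_n^\perp D)$ and $(D+\frac cM\Pi_nD,\ \Sigma-c\,\Pi_n^\perp D)$.

Let $\Sigma:D>0$. After one short splitting in $\Sigma$ alone, we may assume that $\Sigma$ has simple eigenvalues $s_i$, with orthonormal eigenvectors $e_i$. If $n$ has the direction $e_i+\delta b$ with $b\perp e_i$, then

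$$
\Pi_n\Sigma=2\delta\,\big((\Sigma-s_iI)b\big)\odot e_i+O(\delta^2).
$$

By (6.2) and openness, we may therefore change the off-diagonal entries of $D$ at will. This does not change $\Sigma:D$. Choose them so that $De=0$ for $e=(e_1+e_2+e_3)/\sqrt3$. Then $D$ is a positive multiple of $a\odot m$ for an orthonormal basis $a,m,e$. Also $e\cdot\Sigma e=\frac13\operatorname{tr}\Sigma=0$.

If $n$ has the direction $m+\delta b$ with $b\perp m$, then

$$
\Pi_n^\perp(a\odot m)=-\delta\big(a\odot b-(a\cdot b)\,m\otimes m\big)+O(\delta^2).
$$

The same holds with $a$ and $m$ exchanged. By the second rule, we may thus add to $\Sigma$ any multiples of $a\odot e$, $m\odot e$ and $a\otimes a-m\otimes m$. Since $e\cdot\Sigma e=0$, this turns $\Sigma$ into a positive multiple of $D$. Such a pair lies in $\mathcal G$. ∎

### 6.2. The main theorem

**Theorem 6.3.** Let $\Omega\subset\mathbb R^3$ be the unit ball and let $p\ge\frac65$. The following statements are equivalent.

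(i) $p<\frac95$.

(ii) There are constants $0<\mu_0\le\mu_1$, a measurable $\mu:\Omega\to[\mu_0,\mu_1]$ and a non-zero $v\in V_p$ such that

$$
\int_\Omega\mu\,(1+|Dv|)^{p-2}Dv:D\varphi\,dx=\int_\Omega v\otimes v:\nabla\varphi\,dx
$$

for all solenoidal $\varphi\in C_0^\infty(\Omega)$.

*Proof.* If $p\ge\frac95$, then $v\otimes v\in L^{p'}$. We may then test with $v$. The convective term vanishes, so $v=0$.

Let $p<\frac95$, and let $(v_0,\Sigma_0)$ be given by Theorem 5.1.

**1. Localized waves.** If $a\perp n$, a plane wave $a\,g(n\cdot x)$ is a curl. If $A=\Pi_n^\perp A$, then $A-(n\cdot An)I$ annihilates $n$. So the corresponding plane wave is the double curl of a symmetric plane wave. Cut off these potentials in a ball and let the frequency tend to infinity.

For a wave segment through $0$, this gives a solenoidal field $\tilde v$ and a divergence-free stress field $\tilde T$, both smooth with compact support in the ball, with the following properties. The pair $(D\tilde v,\tilde T^{\rm dev})$ stays arbitrarily close to the segment. It is close to the two ends outside a set of arbitrarily small measure. Finally, $\|\tilde v\|_\infty$ is arbitrarily small.

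The replacement

$$
v\mapsto v+\tilde v,\qquad\Sigma\mapsto\Sigma+\big(\tilde T+(v+\tilde v)\otimes(v+\tilde v)-v\otimes v\big)^{\rm dev} \tag{6.4}
$$

preserves (5.2). On a ball where $v$ is bounded, the convective correction in (6.4) is arbitrarily small.

**2. Realizing a splitting.** Suppose that a pair splits into an open set $\mathcal M$. Let $\mathcal U$ be the $\eta$-neighbourhood of the union of the segments, with $\eta$ so small that the $\eta$-balls around the final points lie in $\mathcal M$. By translation, every point of $\mathcal U$ splits into $\mathcal M$ along segments in $\mathcal U$.

Let $v$ be $C^1$ and $\Sigma$ continuous on an open set $O$, with $(Dv,\Sigma)\in\mathcal U$ there. Apply (6.4) finitely many times on small balls. We can keep the pair in $\mathcal U$ and bring it into $\mathcal M$ on a finite union of closed cubes that fills half of $O$. Now repeat this on the complement of the cubes, and so on. In the limit, $v$ is $C^1$, $\Sigma$ is continuous and $(Dv,\Sigma)\in\mathcal M\cap\mathcal U$ on an open subset of $O$ of full measure.

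**3. Iteration.** By (2.5), the normalized pairs $(Dv_0/|Dv_0|,\Sigma_0/|\Sigma_0|)$ lie in a compact subset of $\{\Sigma:D>0\}$. By Lemma 6.1(ii), this subset is covered by finitely many sets $\mathcal U$, each relatively compact in $\{\Sigma:D>0\}$. Exhaust $\Omega$ up to a null set by small disjoint balls, and apply Step 2 on each of them after normalizing.

We obtain $(v_1,\Sigma_1)$ with $(Dv_1,\Sigma_1)\in\mathcal M_{\varepsilon_0}$ almost everywhere. Moreover, $|Dv_1|$ and $|\Sigma_1|$ are comparable to $|Dv_0|$ and $|\Sigma_0|$, with uniform constants.

Next apply Step 2 repeatedly, using Lemma 6.1(i). This gives $(Dv_j,\Sigma_j)\in\mathcal M_{2^{1-j}\varepsilon_0}$ with

$$
|Dv_{j+1}-Dv_j|\le C(2^{-j}\varepsilon_0)^{1/2}|Dv_j|,\qquad|\Sigma_{j+1}-\Sigma_j|\le C(2^{-j}\varepsilon_0)^{1/2}|\Sigma_j|
$$

almost everywhere. We may assume that $\varepsilon_0$ is so small that these factors sum to less than $\frac12$.

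All sequences in Steps 2 and 3 converge almost everywhere. They are dominated by $C|Dv_0|\in L^p$ and $C|\Sigma_0|\in L^{p'}$. By Korn's inequality, the velocities converge in $V_p$, and hence in $L^2$. So (5.2) holds for every limit.

For the final pair, $\Sigma$ is a positive multiple of $Dv$ almost everywhere. The moduli $|Dv|$ and $|\Sigma|$ are comparable to $|Dv_0|$ and $|\Sigma_0|$. In particular, $v\ne0$. By (2.5), the function

$$
\mu:=\frac{|\Sigma|}{(1+|Dv|)^{p-2}|Dv|}
$$

lies between two positive constants, and $\Sigma=\mu(1+|Dv|)^{p-2}Dv$. ∎

**Remark 6.5.** The solution of Theorem 6.3 has $\int_\Omega S:Dv\,dx>0$ although $f=0$, so it violates the energy inequality. Its strain rate is bounded outside every neighbourhood of the origin.
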